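\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\BM}{\overline{\mathcal{M}}}
\newcommand{\BHH}{\overline{\mathcal{H}}}
\newcommand{\WHH}{\widetilde{\mathcal{H}}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ann}{Ann}

\title[The boundary formula for orbit closures]{A short proof of the boundary formula\\ for orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
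We give a short proof of the formula of Mirzakhani--Wright and Chen--Wright for the tangent space to the boundary of a $GL^+(2,\bR)$ orbit closure, including the case of limits with several components. Apart from the fact that orbit closures are algebraic and linear, we use only standard facts about stable curves and analytic sets. Neither cylinder deformations nor multi-scale differentials are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

\head{The setting.} Fix a stratum $\cH$ of Abelian differentials of genus $g$ with $s$ unordered marked points. All zeros are marked, and marked points of order zero are allowed. We view $\cH$ as a locally closed subvariety of the Hodge bundle $\cE$ over $\BM_{g,s}$, with closure $\BHH$.

For a stable differential $p\in\cE$, let $\pi(p)$ be the normalization of the union of the components on which the differential is non-zero, marked at the old marked points and at the preimages of the nodes. The WYSIWYG partial compactification $\WHH$ is the set $\pi(\BHH)$ with the quotient topology. A non-empty boundary point without poles is a translation surface of finite area, possibly disconnected. It lies in a \emph{boundary stratum} $\cH'$, which is a product of ordinary strata modulo permutations of equal factors.

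If $(X_n,\omega_n)\in\cH$ converge to $(X_\infty,\omega_\infty)\in\cH'$, then for large $n$ there are collapse maps $f_n$, recalled in Section \ref{S:compactification}. Let $V_n$ be the kernel of $(f_n)_*$ on relative homology. The map $f_n^*$ identifies the tangent space $H^1(X_\infty,\Sigma_\infty)$ of $\cH'$ with the subspace $\Ann(V_n)$ of the tangent space $H^1(X_n,\Sigma_n)$ of $\cH$. Here $\Sigma$ denotes the marked points, and coefficients are complex.

\head{Orbit closures.} Call a closed algebraic subvariety of a stratum \emph{linear} if in local period coordinates it is a finite union of linear subspaces. Its \emph{branches} at a point are its local irreducible components. The one deep result we use is the theorem of Eskin--Mirzakhani, Eskin--Mirzakhani--Mohammadi and Filip \cite{EM,EMM,Fil}: \emph{every $GL^+(2,\bR)$ orbit closure in $\cH$ is a linear subvariety, and its local equations have real coefficients.}

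\begin{thm}\label{T:main}
Let $\cM\subset\cH$ be a linear subvariety, for instance an orbit closure. Let $\cH'$ be a boundary stratum, and let $\cM'$ be its intersection with the closure of $\cM$ in $\WHH$.
\begin{enumerate}
\item $\cM'$ is a linear subvariety of $\cH'$. It is a finite union of linear subvarieties $\cM'_d$, each empty or of pure dimension $d$, which have the following property.
\item Suppose $(X_n,\omega_n)\in\cM$ converge to $(X_\infty,\omega_\infty)\in\cH'$, and let $T_n$ be the tangent space to any branch of $\cM$ at $(X_n,\omega_n)$. Then, for all large $n$,
$$T_n\cap\Ann(V_n)$$
is the tangent space at $(X_\infty,\omega_\infty)$ to a branch of one of the $\cM'_d$.
\end{enumerate}
\end{thm}

There are finitely many such branches. Sorting the large $n$ by the branch that occurs splits the sequence into finitely many subsequences, along each of which the formula holds with a fixed branch. This is the main theorem of Chen and Wright \cite[Theorem 1.2]{CW}. The pieces $\cM'_d$ make precise what is meant there by a branch of the boundary. Example \ref{E:nested} shows that one cannot simply use the local irreducible components of $\cM'$.

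\head{Earlier proofs.} Mirzakhani and Wright \cite{MW} found the formula and proved it for connected limits. Their argument for disconnected limits depends on a multi-component version of \cite{EM,EMM}. The unconditional proof in \cite{CW} combines algebraicity with the Cylinder Deformation Theorem \cite{Wri}, a strengthened Cylinder Finiteness Theorem, the moduli space of multi-scale differentials \cite{BCGGM}, and a deformation result \cite[Proposition 2.6]{MW}.

Benirschke \cite{Ben} gave a second unconditional proof, valid for all linear subvarieties. He first describes the boundary in the multi-scale space, using asymptotics of ``log periods'' and auxiliary ``log period spaces'', and then projects to $\WHH$.

\head{The idea of the proof.} We stay in the Hodge bundle, where the closure of $\cM$ has finitely many local irreducible components at each point. Along each one, $T(\cM)\cap\Ann(V)$ is a constant subspace $L$. Two observations show that $L$ describes the boundary.
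\begin{itemize}
\item Every boundary point is reached by a holomorphic arc. Along such an arc the periods converge, because $t\log t\to0$. So the boundary lies in $L$.
\item Adding to the differential a closed form supported away from the degenerating part is a holomorphic operation on the Hodge bundle, even at nodal curves. By the identity theorem, the forms coming from $L$ preserve the component. So the boundary fills out $L$.
\end{itemize}

\head{Sources and scope.} The idea of taking limits of equations along holomorphic arcs is Benirschke's, and Proposition \ref{P:arc} is the simplest case of the period asymptotics in \cite{Ben}. Producing boundary points by deforming in the directions $\Ann(V)$ is the strategy of \cite{MW,CW}. Proposition \ref{P:deform} is a holomorphic version of \cite[Proposition 2.6]{MW}, built from the standard device of changing periods by a closed form that vanishes near the zeros. The closedness of $\pi$ and the use of gluing maps to prove algebraicity appear in \cite[Sections 2 and 6]{CW}. All of these are proved below in the form we need.

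Our contribution is to carry out both halves of the argument directly on the Hodge bundle, where each takes less than a page. We do not address the other theorems of \cite{CW}, or the results of \cite{Ben,BDG} on poles and lower levels.

\section{The partial compactification}\label{S:compactification}

Moduli spaces are regarded as orbifolds (Deligne--Mumford stacks), and local statements are made in orbifold charts. We use two standard facts \cite[Chapters X--XII]{ACG}. First, gluing stable curves at marked points defines morphisms between the compact Deligne--Mumford spaces. Second, each $p\in\cE$ has a chart $U$ carrying a universal family $\cX\to U$. This means that a holomorphic family of stable differentials whose central fiber is identified with $p$ is, near the center, the pullback of $\cX$ by a unique holomorphic map.

\begin{lem}\label{L:closed}
The map $\pi\colon\BHH\to\WHH$ is closed and has compact fibers.
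\end{lem}

\begin{proof}
Suppose $p_k\to p$ and $\pi(q_k)=\pi(p_k)$. It suffices to find a subsequence of $q_k$ converging to some $q$ with $\pi(q)=\pi(p)$. Indeed, this shows that saturations of closed sets are closed and, for constant $p_k$, that fibers are compact.

After passing to a subsequence, $p_k$ and $q_k$ are obtained by gluing the same surface $y_k=\pi(p_k)$ to pointed curves with zero differential, according to two fixed patterns. We may assume that each of the pointed curves involved converges in its Deligne--Mumford space. The pullback of $\cE$ by a gluing map is a subbundle of the sum of the bundles of differentials with at most simple poles at the marked points. So, since $p_k$ converges, we may assume that the differentials on $y_k$ converge in those bundles. Then $p_k$ and $q_k$ both converge to the limit of $y_k$ glued to curves with zero differential, and the two limits have the same image under $\pi$.
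\end{proof}

Consequently $\pi$ commutes with taking closures. Moreover, if a sequence in $\cH$ converges to $y$ in $\WHH$, then every subsequence has an accumulation point in $\pi^{-1}(y)$.

\head{Gluing.} Fix a boundary stratum $\cH'$. A point $p\in\cE$ with $\pi(p)\in\cH'$ is assembled from $\pi(p)$ and curves with zero differential, following one of finitely many patterns. For each pattern the ingredients range over $\widehat\cH'\times K$. Here $\widehat\cH'$ is the finite cover of $\cH'$ on which components and marked points are labelled, and $K$ is a product of Deligne--Mumford spaces. Let $Q$ be the disjoint union of these spaces. Projection and gluing give algebraic morphisms
$$\cH'\xleftarrow{\ \rho\ }Q\xrightarrow{\ G\ }\cE .$$
The map $\rho$ is proper, $\pi\circ G=\rho$, and $G(Q)=\pi^{-1}(\cH')$.

\head{Collapse maps.} The following notation is used whenever a point $a\in Q$ is fixed. Put $p=G(a)$ and $y=\rho(a)=(Y,\eta)$, and let $S\subset Y$ be the marked points. Let $U$ be a small connected chart at $p$, and let $(X_u,\omega_u)$ be the fiber of $\cX$ over $u\in U$, with marked points $\Sigma_u$.

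Let $Y^\circ$ be $Y$ minus small open discs around $S$. This is a compact subsurface of $X_p$ that avoids the nodes, marked points and zeros. After shrinking $U$, its inclusion extends to a smooth embedding $Y^\circ\times U\to\cX$ over $U$ that also avoids them.

For $u\in U\cap\cH$, the collapse map $f_u$ crushes each component of $X_u\setminus Y^\circ$ to a point. Its target is $Y$ with some points of $S$ identified, which does not affect relative (co)homology. Every class in $H^1(Y,S)$ is represented by a closed form supported in the interior of $Y^\circ$, and
$$f_u^*\colon H^1(Y,S)\to H^1(X_u,\Sigma_u)$$
is extension by zero. By linear algebra its image is $\Ann(\ker (f_u)_*)$. This description gives two properties.
\begin{enumerate}
\item[(F1)] For fixed $\xi$, the class $f_u^*\xi$ is flat in $u$, that is, invariant under parallel transport.
\item[(F2)] Let $a'\in Q$ be near $a$, and identify the cohomology of $\rho(a')$ with $H^1(Y,S)$ by parallel transport. For $u$ near $G(a')$, the points $a$ and $a'$ define the same map $f_u^*$.
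\end{enumerate}
For (F2), note that the copy of $Y^\circ$ over $G(a')$ is a copy of $\rho(a')$ with small discs around its marked points removed.

If a sequence $u_n\in\cH$ converges to $y\in\cH'$, then each subsequence has a further subsequence converging to some $G(a)$ with $\rho(a)=y$. Along it, $f_n=f_{u_n}$. These are the collapse maps of \cite[Section 2]{CW}. They are defined up to automorphisms of the source and target, which only permute the branches in Theorem \ref{T:main}.

\begin{rem}
The identification in the introduction presupposes the known fact that $f_u^*$ is injective. By the exact sequence of a triple, this holds if every component of $X_u\setminus Y^\circ$ meets $\Sigma_u$. Suppose a component has genus $h$ and its boundary circles surround zeros of $\eta$ of orders $m_i\geq0$. By Poincar\'e--Hopf it contains zeros of $\omega_u$ of total order $2h-2+\sum(m_i+2)$. This is positive unless the component is a disc, and a disc contains a marked point by stability.
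\end{rem}

\section{Cautionary examples}\label{S:caution}

The two examples here are not used in the proof. The first explains our use of arcs, and the second explains the form of Theorem \ref{T:main}.

\begin{ex}
As observed in \cite[Section 4]{CW}, periods need not converge along a convergent sequence. A cylinder of circumference $\e$ and height $1/\e$ disappears in $\WHH$ as $\e\to0$, while the period across it diverges. Along a holomorphic arc with parameter $t$, a disappearing cylinder has circumference $O(|t|)$ and modulus $O(\log(1/|t|))$, so its height tends to zero.
\end{ex}

\begin{ex}\label{E:nested}
Let $\cM$ be the locus of tori with five marked points that can be labelled so that $x_1+x_3=2x_2$. It is an irreducible linear subvariety with real equations, and hence an orbit closure. Let $\cH'=\cH(0,0,0)$. Letting $x_1$ and $x_3$ tend to $x_2$ produces every point of $\cH'$. Thus $\cM'=\cH'$, which is smooth of dimension four.

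Now fix generic $x_1,x_2,x_3$ satisfying the equation, and let $x_4$ and $x_5$ tend to $x_2$ through generic positions. Then $T_n\cap\Ann(V_n)$ is the three-dimensional space defined by $x_1+x_3=2x_2$. It is tangent to a branch of $\cM'_3$, but it is not the tangent space of a local irreducible component of $\cM'$.
\end{ex}

\section{Deformations by closed forms}\label{S:deform}

Fix $a\in Q$. For small $\xi\in H^1(Y,S)$, let $y+\xi$ be the surface with period coordinates $[\eta]+\xi$. Let $a+\xi\in Q$ be the point near $a$ that lies over $y+\xi$ and has the same coordinate in $K$.

\begin{prop}\label{P:deform}
There are a neighborhood $U_1\subset U$ of $p$, a ball $B$ about $0$ in $H^1(Y,S)$, and a holomorphic map
$$U_1\times B\to U,\qquad (u,\xi)\mapsto u\oplus\xi,$$
such that $u\oplus0=u$ and
\begin{enumerate}
\item if $u\in\cH$, then $u\oplus\xi$ lies in $\cH$ and has periods $[\omega_u]+f_u^*\xi$;
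\item $p\oplus\xi=G(a+\xi)$.
\end{enumerate}
\end{prop}

\begin{proof}
Represent each $\xi$ by a closed form $\alpha_\xi$ that is supported in the interior of $Y^\circ$ and depends linearly on $\xi$. Pull it back to $Y^\circ\times U$ and extend it by zero to $\cX$. Choose $U_1$ and $B$ so small that $\omega_u+\alpha_\xi$, like $\omega_u$, is an orientation preserving real isomorphism from each tangent plane of $Y^\circ\subset X_u$ to the complex numbers. We will change the complex structure on $\cX|_{U_1}\times B$ so that these forms become holomorphic.

Near an interior point of $Y^\circ\times U_1$, choose a holomorphic function $z$ on $\cX$ whose differential along the fibers is $\omega_u$. Also choose a primitive $F_\xi$ of $\alpha_\xi$ that is linear in $\xi$. Use
$$(z+F_\xi,\ u,\ \xi)$$
as local coordinates on $\cX|_{U_1}\times B$. Other choices change the first coordinate by a holomorphic function of $u$ plus a linear function of $\xi$, so these charts are holomorphically compatible. Away from the supports of the $\alpha_\xi$ the primitives are locally constant, so there the charts are compatible with the product complex structure.

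Keeping the product structure away from the supports, we obtain a holomorphic family of stable pointed curves over $U_1\times B$, with stable differentials $\omega_u+\alpha_\xi$. It is the original family when $\xi=0$. After shrinking $U_1$ and $B$, universality gives a holomorphic map to $U$ with $u\oplus0=u$.

Nothing has changed near the zeros, marked points, nodes or components with zero differential, and the family is topologically constant in $\xi$. This gives (1). It also shows that over $\{p\}\times B$ we have glued the surfaces $(Y,\eta+\alpha_\xi)=y+\xi$ to fixed curves, which gives (2).
\end{proof}

\section{The boundary of an orbit closure}\label{S:boundary}

We need one statement about periods. Its proof is a computation at the nodes, which we give in Section \ref{S:arc}.

\begin{prop}\label{P:arc}
Fix $a\in Q$. Let $\gamma$ be a holomorphic map from a disc to $U$, with $\gamma(0)=p$ and $\gamma(t)\in\cH$ for $t\neq0$. Identify the groups $H^1(X_{\gamma(t)},\Sigma_{\gamma(t)})$ for real $t>0$ by parallel transport, and write $f^*$ for the constant map $f_{\gamma(t)}^*$. Then
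$$\lim_{t\to0^+}[\omega_{\gamma(t)}]=f^*[\eta].$$
\end{prop}

Let $Z$ be the closure of $\cM$ in $\cE$. Since $\cM$ is algebraic, so is $Z$, and $\cM=Z\cap\cH$ is Zariski open and dense in $Z$. Let $\widetilde Z\to Z$ be the normalization. This is a finite morphism, and its points over $p$ are the irreducible components of the analytic germ of $Z$ at $p$. (See \cite{GR} for the facts on analytic sets used here.) Set
$$P=Q\times_{\cE}\widetilde Z .$$
A point of $P$ is a pair $b=(a,W)$, where $a\in Q$ and $W$ is an irreducible component of the germ of $Z$ at $G(a)$. The morphism $\sigma\colon P\to\cH'$ given by $\sigma(b)=\rho(a)$ is proper. Its image is $\pi(Z)\cap\cH'$, which equals $\cM'$ by Lemma \ref{L:closed}.

Given $b=(a,W)$, choose $U$ so that $W$ is represented by an irreducible closed analytic subset of $U$. Let $W^\circ$ be the set of smooth points of $W$ that lie in $\cH$. It is the complement of a proper analytic subset of $W$, so it is connected and dense. Near each $u\in W^\circ$, the set $W$ is a branch of $\cM$, and hence a linear subspace in period coordinates. So $T_uW$ is flat in $u$ and contains $[\omega_u]$. Define
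$$L_b=(f_u^*)^{-1}(T_uW)\subset H^1(Y,S),\qquad u\in W^\circ .$$
By (F1) and connectedness, this does not depend on $u$.

\begin{lem}\label{L:constant}
Let $b'=(a',W')$, where $a'$ is near $a$ and $W'$ is an irreducible component of the germ of $W$ at $G(a')$. Then $L_{b'}=L_b$. In particular, $L_b$ is locally constant on $P$.
\end{lem}

\begin{proof}
Compute both spaces at a point of $W'\cap W^\circ$ near $G(a')$, and apply (F2). All points of $P$ near $b$ have the stated form.
\end{proof}

\begin{lem}\label{L:upper}
For every $b\in P$ we have $[\eta]\in L_b$.
\end{lem}

\begin{proof}
There is a holomorphic arc $\gamma$ with $\gamma(0)=p$ and $\gamma(t)\in W^\circ$ for $t\neq0$. (This is the curve selection lemma. Map the germ $W$ finitely onto a germ of affine space, choose a line through the origin not contained in the image of $W\setminus W^\circ$, and normalize a component of its preimage.) For real $t>0$, the subspace $T_{\gamma(t)}W$ is constant and contains $[\omega_{\gamma(t)}]$. By Proposition \ref{P:arc} it contains $f^*[\eta]$.
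\end{proof}

\begin{lem}\label{L:lower}
For every small $\xi\in L_b$ there is $b'\in P$ with $\sigma(b')=y+\xi$ and $L_{b'}=L_b$.
\end{lem}

\begin{proof}
Take $U_1$ and $B$ from Proposition \ref{P:deform}, and fix $u\in W^\circ\cap U_1$. Near $u$, the set $W$ is a linear subspace containing the directions $f_u^*L_b$. So the holomorphic map
$$B\cap L_b\to U,\qquad \xi\mapsto u\oplus\xi,$$
sends a neighborhood of $0$ into $W$. Since $W$ is a closed analytic subset of $U$, the identity theorem shows that it sends the whole ball into $W$. Letting $u\to p$ gives
$$G(a+\xi)=p\oplus\xi\in W\qquad\text{for all }\xi\in B\cap L_b .$$
Take $b'=(a+\xi,W')$, where $W'$ is any irreducible component of the germ of $W$ at this point, and apply Lemma \ref{L:constant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $P_d=\{b\in P:\dim L_b=d\}$. By Lemma \ref{L:constant} this is a union of connected components of $P$, so it is closed and algebraic. Since $\sigma$ is proper, $\cM'_d=\sigma(P_d)$ is a closed algebraic subvariety of $\cH'$. The union of the $\cM'_d$ is $\cM'$.

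Fix $y=(Y,\eta)\in\cM'_d$, and pull $P_d$ back to a period chart at $y$. The fiber over $y$ is compact, so $L_b$ takes finitely many values $L_1,\dots,L_r$ on it. By properness and Lemma \ref{L:constant}, it takes no other values over a small neighborhood of $y$. Applying Lemma \ref{L:upper} at every point over that neighborhood shows that $\cM'_d\subset\bigcup L_i$ near $y$. Conversely, by Lemmas \ref{L:upper} and \ref{L:lower}, $\cM'_d$ contains a neighborhood of $[\eta]$ in each $L_i$. Hence
$$\cM'_d=L_1\cup\dots\cup L_r\quad\text{near }y .$$
The $L_i$ all have dimension $d$, so they are exactly the branches of $\cM'_d$ at $y$. This proves (1).

Suppose the conclusion of (2) fails for infinitely many $n$. Among these, pass to a subsequence along which $u_n=(X_n,\omega_n)$ converges to some $G(a)$ with $\rho(a)=(X_\infty,\omega_\infty)$. The germ of $Z$ at $G(a)$ has finitely many irreducible components, so we may assume that the chosen branches all lie in one of them, say $W$. Put $b=(a,W)$. The chosen branch at $u_n$ is linear and contains points of $W^\circ$ arbitrarily near $u_n$. Therefore $(f_n^*)^{-1}(T_n)=L_b$, that is,
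$$T_n\cap\Ann(V_n)=f_n^*L_b .$$
We have just seen that $L_b$ is a branch of $\cM'_d$ at $(X_\infty,\omega_\infty)$, where $d=\dim L_b$. This is a contradiction.
\end{proof}

\begin{rem}
If $\cM$ is an orbit closure, then $T_uW$ and $f_u^*$ are defined over $\bR$, and so is $L_b$. Each $\cM'_d$ is then closed and locally cut out by real linear equations, and hence is $GL^+(2,\bR)$ invariant.
\end{rem}

\section{Proof of Proposition \ref{P:arc}}\label{S:arc}

Write $(X_t,\omega_t)$ for the fiber over $\gamma(t)$. Near a node of $X_0$ the family has the form $zw=h(t)$, where $h(0)=0$. The nearby fibers are smooth, so $h$ is not identically zero. After multiplying $z$ by a unit, the equation becomes
$$zw=t^k,\qquad k\geq1 .$$
Fix a small $r>0$ and call the region $|z|,|w|\leq r$ a neck. From now on $t\geq0$ is real and small. For $t>0$ the neck is an annulus. It is crossed by the segment $\ell_t$ on which $z$ and $w$ are real and non-negative, which we orient from $(t^k/r,r)$ to $(r,t^k/r)$. The segment $\ell_0$ consists of two radii meeting at the node.

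The complements of the open necks form a smooth bundle of compact surfaces over an interval $[0,\e)$. Trivialize it so that the marked points and the endpoints of the segments $\ell_t$ are constant. Cutting a neck along $\ell_t$ leaves a disc. Hence, for $t>0$, every class in $H_1(X_t,\Sigma_t)$ is represented by a combination of the segments $\ell_t$ and of paths outside the necks. Holding those paths constant gives a flat family of relative cycles $\delta_t$, with a limit $\delta_0$ on $X_0$.

The pieces of $\delta_0$ that lie in $Y$ represent $f_*[\delta_t]$, and $\omega_0$ vanishes on the other pieces. So the value of $f^*[\eta]$ on $[\delta_t]$ is $\int_{\delta_0}\omega_0$, and we must show that
$$\int_{\delta_t}\omega_t\to\int_{\delta_0}\omega_0 .$$
For the paths outside the necks this holds by continuity. It remains to treat $\ell_t$.

In a neck we have $\omega_t=\varphi(z,w,t)\,dz/z$ with $\varphi$ holomorphic. The number $\varphi(0,0,0)$ is the residue of $\omega_0$ at the node, which is zero because $y$ has finite area. So $\varphi=z\varphi_1+w\varphi_2+t\varphi_3$, with the $\varphi_i$ holomorphic and, for small $r$, bounded on the neck. Since $dz/z=-dw/w$ on the fibers,
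$$\omega_t=\varphi_1\,dz-\varphi_2\,dw+t\varphi_3\,\frac{dz}{z}.$$
Therefore
\begin{align*}
\int_{\ell_t}\omega_t={}&\int_{t^k/r}^{r}\varphi_1(z,t^k/z,t)\,dz+\int_{t^k/r}^{r}\varphi_2(t^k/w,w,t)\,dw\\
&+O\bigl(t\log(1/t)\bigr).
\end{align*}
By dominated convergence, as $t\to0^+$ this tends to
$$\int_0^r\varphi_1(z,0,0)\,dz+\int_0^r\varphi_2(0,w,0)\,dw=\int_{\ell_0}\omega_0 .$$
This completes the proof. \qed

\end{document}
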